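\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nullity}{nullity}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Ct}{\overline C}
\newcommand{\Rt}{\overline R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
\title{Face--edge duality from cocycles on the truncated triangulation}
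\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kambampati's duality between the face matrix $C$ and the preferred-longitude gluing matrices $A,B$ of an ordered ideal triangulation of a knot exterior $M$. Compatible face assignments are the $1$-cocycles on the truncated triangulation that vanish on its long edges. Coboundaries give the edge rows of $(B\mid A)$, and twice a generator of $H^1(M;\Z)$ gives the longitude row. Nullity doubling, the FAMED identity and its singular form follow by linear algebra. The same description gives the integral duality and $|\det B|=2|\det C|^2$. Neither the Neumann--Zagier rank and symplectic theorems nor normal surface theory is used. We also identify $\coker C$ with the first homology of $M$ relative to a subsurface of its boundary.
\end{abstract}

\section{Introduction}
An ordered ideal triangulation carries two linear systems. One is indexed by edges and comes from the gluing equations. The other has variables on faces and comes from Teichm\"uller TQFT. The FAMED conditions of Ben Aribi and Wong \cite{BW} ask that the two systems agree. They were tested on many knots in \cite{BGW} and extended to singular face matrices in \cite{Wong}. Kambampati \cite{K} proved the agreement for every ordered triangulation of a knot exterior, over $\Q$ and over $\Z$.

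That proof starts from a face assignment and verifies that it solves each gluing equation. We go in the other direction and produce a face assignment from each \emph{row} of the gluing matrix. Put a number on each of the six edges of every tetrahedron, so that paired faces carry the same three numbers up to a common shift. The differences within faces are the face variables, and the sums over opposite edges are the gluing coefficients. The indicator function of an edge gives its edge row. The shifts define a class in $H^1(M;\Z)\cong\Z$, and this one further parameter accounts for the longitude.

\subsection{Conventions and notation}
We keep the notation of \cite{K}. Let $M$ be the oriented compact exterior of a knot in $S^3$. Fix an ideal triangulation with $N$ tetrahedra, and hence $2N$ faces and $N$ edges. Self-identifications are allowed. The triangulation is \emph{ordered}: the vertices of each tetrahedron are labelled $0,1,2,3$, and face pairings preserve the order. Face $k$ of a tetrahedron is the one opposite vertex $k$. Let $\eps_i=\pm1$ be the orientation sign of tetrahedron $i$. Pairings reverse the boundary orientations, so
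\begin{equation}\label{eq:sign}
\eps_i(-1)^k=-\eps_j(-1)^l\quad\text{when face $k$ of tetrahedron $i$ is paired with face $l$ of tetrahedron $j$.}
\end{equation}

Let $X_k$ be the $N\times2N$ matrix whose $i$th row selects face $k$ of tetrahedron $i$. Put
\begin{gather*}
C=\begin{pmatrix}X_0-X_1+X_2\\X_2-X_3\end{pmatrix},\qquad
\Ct=\begin{pmatrix}X_3-X_2+X_1\\X_1-X_0\end{pmatrix},\qquad
R=X_0,\qquad \Rt=X_3,\\
E=\diag(\eps_i),\qquad D=\begin{pmatrix}0\\E\end{pmatrix},\qquad \Delta=\frac{E+I}2,\qquad n=\nullity C.
\end{gather*}
Reversing all vertex orders gives another ordered triangulation, with the same signs and with $C$ and $\Ct$ exchanged.

The edges of a tetrahedron have the following shape types.
\begin{equation}\label{eq:types}
\begin{array}{c|ccc}
&01,\ 23&02,\ 13&03,\ 12\\\hline
\eps_i=+1&z&z''&z'\\
\eps_i=-1&z&z'&z''
\end{array}
\end{equation}
For an edge $e$ of the triangulation, let $g_i,g_i',g_i''$ count the edges of tetrahedron $i$ of types $z,z',z''$ that are identified with $e$. For the preferred longitude $\lambda$, drawn as an oriented normal curve in the cusp triangulation, let $g_i,g_i',g_i''$ count the arcs in tetrahedron $i$ that cut off a corner of each type. An arc counts $+1$ if that corner is on its left and $-1$ otherwise. This row is not halved. The $N\times N$ matrices $A$ and $B$ have rows
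\[
(g_i-g_i')_i\qquad\text{and}\qquad(g_i''-g_i')_i,
\]
taken for any $N-1$ of the edges and then for $\lambda$. Integer multiples of edge rows may be added to the longitude row.

For an abelian group $\Lambda$, the \emph{compatible face assignments} form the group
\[
\F_\Lambda=\{(x,y)\in\Lambda^{2N}\times\Lambda^{2N}:\ Cx=\Ct y=Dt\text{ for some }t\in\Lambda^N\}.
\]
The vector $t$ is determined by $x$, and we define
\[
\Phi(x,y)=(t,s),\qquad s=Rx+\Rt y+\Delta t.
\]

To treat singular $C$, choose invertible rational matrices with $E_1CE_2=\diag(I_r,0_n)$. Subscripts $r$ and $n$ denote the first $r$ and last $n$ columns of $E_2$ or $RE_2$, and the corresponding rows of $E_1D$. Following \cite{Wong}, set
\[
K_F=\begin{pmatrix}(RE_2)_n\T\\(E_1D)_n\end{pmatrix},\qquad
H_F=(RE_2)_r(E_1D)_r,\qquad G_F=H_F+H_F\T+\Delta,\qquad W=\ker K_F.
\]
Kernels and row spaces are rational unless marked otherwise, and $\perp$ refers to the dot product. Cokernels and homology are integral unless coefficients are shown.

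\subsection{Main statements}
The first theorem is the main result of \cite{K}. It is Theorem~1.2 there, with part (3) written out as in Section~7 of that paper.

\begin{theorem}[Rational duality]\label{thm:main}
The map $\Phi\colon\F_\Q\to\ker(A\mid-B)$ is an isomorphism, and the following hold.
\begin{enumerate}
\item $\nullity B=2n$.
\item If $C$ is invertible, then so is $B$, and $B^{-1}A=RC^{-1}D+(RC^{-1}D)\T+\Delta$.
\item For every choice of $E_1,E_2$, one has $\rank K_F=2n$, $\row B=W$, and
\begin{equation}\label{eq:relation}
\ker(A\mid-B)=\{(t,s):t\in W,\ s-G_Ft\in W^\perp\}.
\end{equation}
If $(B\mid A)$ is row-reduced to $\left(\begin{smallmatrix}B_0&A_0\\0&K_{NZ}\end{smallmatrix}\right)$ with $B_0$ of full row rank, then $K_{NZ}$ is row equivalent to $K_F$, and $(B\mid A)$ is row equivalent to $\left(\begin{smallmatrix}B_0&B_0G_F\\0&K_{NZ}\end{smallmatrix}\right)$.
\end{enumerate}
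\end{theorem}

The second combines Theorems~1.3 and~1.4 of \cite{K}.

\begin{theorem}[Integral duality]\label{thm:integral}
The map $\Phi\colon\F_\Z\to\ker_\Z(A\mid-B)$ is an isomorphism, and
\[
\ker_\Z B=R\ker_\Z C\oplus\Rt\ker_\Z\Ct.
\]
Every element of $\coker C\oplus\coker\Ct$ has the form $([Dt],[Dt])$ with $t\in\Z^N$. Sending it to $[At]$ defines an exact sequence
\[
0\longrightarrow\coker C\oplus\coker\Ct\longrightarrow\coker B\longrightarrow\Z/2\longrightarrow0.
\]
The matrices $C$ and $\Ct$ have the same Smith normal form, and $|\det B|=2|\det C|^2$.
\end{theorem}

The ordering divides $\partial M$ into two subsurfaces $S_-$ and $S_+$, described in Section~\ref{sec:reversal}. They give a formula for the face cokernel, which includes the cyclicity in \cite[Theorem~1.6]{K}.

\begin{theorem}[The face cokernel]\label{thm:coker}
One has $\coker C\cong H_1(M,S_-)\cong H_1(M,S_+)\cong\coker\Ct$, and the torsion of this group is cyclic. If $C$ is invertible, then $S_-$ is an annulus, and $|\det C|=|\gamma\cdot\lambda|$ for its core $\gamma$.
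\end{theorem}

Finally we recover \cite[Theorem~1.5]{K}, which is Conjecture~1.2 of \cite{Wong}.

\begin{corollary}[Generalized FAMED]\label{cor:famed}
If the triangulation admits a strict angle structure, then $2n<N$, and it is generalized FAMED with respect to $\lambda$ in the sense of \cite[Definition~1.1]{Wong}.
\end{corollary}

The proofs use only that $H_2(M)=0$ and that $H_1(M)\cong\Z$ is generated by a boundary curve. They therefore cover integral homology solid tori as well.

\subsection{Relation to earlier work and proof structure}
The proof in \cite{K} checks the edge equations by a signed cancellation, and the longitude equation by building a second cocycle on the dual spine. It takes the rank and isotropy of $(A\mid B)$ from Neumann and Zagier \cite{NZ,Neumann}, and the integral index from the normal surface theorem of \cite{GHHHR}. Proposition~\ref{prop:rows} below replaces all of these steps. The rank and isotropy become consequences, and the equality $\nullity C=\nullity\Ct$ comes from counting the rows of $K_F$. Our only outside tools are textbook algebraic topology and the Smith normal form.

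Several short steps are taken from \cite{K} and proved again here. They are the reduction of injectivity to $H^1(M,\partial M)=0$ (Lemma~\ref{lem:inj}), the pairing identity (Lemma~\ref{lem:pair}) and its use to compute $G_F$, the final assembly of the cokernel sequence, and the rank argument of Section~\ref{sec:angles}.

Our face variables are an additive form of Kashaev's ratio coordinates. For surfaces, Kashaev related these to edge coordinates and first cohomology by an exact sequence \cite{Kashaev}, and \eqref{eq:seq} is its three-dimensional analogue. In the same spirit, Saccardo writes a face-type state integral as a sum of edge-type ones indexed by $H^1(M;\Z)$ \cite[Theorem~1.3]{Saccardo}. The factor two attached to peripheral curves goes back to \cite[Lemma~4.3]{Neumann}. Garoufalidis and Yoon recovered longitude data from the edge rows of the infinite cyclic cover \cite{GY1}, and related $B$ to the cellular chain complex of an ordered triangulation \cite{GY2}. The surfaces $S_\pm$ are the black and white boundary regions of Benedetti and Petronio \cite{BP}. Their common boundary consists of the $Z$-curves of \cite[Section~4]{GY2}.

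Sections~\ref{sec:cocycles}--\ref{sec:rational} contain the whole proof of Theorem~\ref{thm:main}. Sections~\ref{sec:reversal}, \ref{sec:integral} and~\ref{sec:angles} prove Theorem~\ref{thm:coker}, Theorem~\ref{thm:integral} and Corollary~\ref{cor:famed}, respectively.

\begin{example}[The figure-eight knot]\label{ex:eight}
Take the two tetrahedra of \cite[Example~1.7]{K}, with signs $+1,-1$ and face lists $(1,3,2,0)$ and $(2,0,1,3)$. The rows of $(B\mid A)$ are $(-1,-1\mid1,-2)$ and $(0,2\mid0,4)$. Here are two systems of numbers on the edges $01,02,03,12,13,23$. The last column is computed from sums over opposite edges, by formula \eqref{eq:phi} below.
\[
\begin{array}{cc|c}
\text{first tetrahedron}&\text{second tetrahedron}&(t\mid s)\\\hline
(1,0,1,0,0,1)&(0,1,0,1,1,0)&(-1,-1\mid1,-2)\\
(1,1,0,2,1,1)&(1,0,0,1,0,1)&(0,1\mid0,2)
\end{array}
\]
The first system is the indicator function of an edge and gives the edge row. The second shifts by $1,1,0,0$ across the four faces and gives half of the longitude row.
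\end{example}

\section{Face assignments as cocycles}\label{sec:cocycles}
Truncating the tetrahedra gives a cell structure on $M$. Its \emph{short edges} are the sides of the cusp triangles. Its \emph{long edges} are $N$ disjoint arcs, whose union $L$ contains every vertex. Let $Z_\Lambda$ be the group of $\Lambda$-valued cellular $1$-cocycles on $M$ that vanish on $L$. The pair $(M,L)$ has no relative $0$-cells, so $Z_\Lambda=H^1(M,L;\Lambda)$. The sequence of the pair reads
\begin{equation}\label{eq:seq}
0\longrightarrow\Lambda^N/\Lambda(1,\dots,1)\xrightarrow{\ \delta\ }Z_\Lambda\longrightarrow H^1(M;\Lambda)\cong\Lambda\longrightarrow0,
\end{equation}
where $\Lambda^N=H^0(L;\Lambda)$.

On an abstract truncated tetrahedron, any cocycle is the coboundary of a function on the twelve vertices, unique up to an additive constant. For $\omega\in Z_\Lambda$ this function is constant on each long edge. It thus consists of six values $\phi_{jk}=\phi_{kj}$, which we call the \emph{potential} of $\omega$ in that tetrahedron. Let $\sigma,\sigma',\sigma''$ be the sums of the potential over the pairs of edges of types $z,z',z''$.

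To a face with corners $a<b<c$ assign
\[
x=\phi_{bc}-\phi_{ac},\qquad y=\phi_{ab}-\phi_{ac}.
\]
These are the values of $\omega$ on the short edges at the corners $c$ and $a$. They are the same from both sides of the face, because pairings preserve the order.

\begin{lemma}\label{lem:cocycle}
The map $\omega\mapsto(x,y)$ is an isomorphism $Z_\Lambda\to\F_\Lambda$. In each tetrahedron, $\Phi(x,y)$ is given by
\begin{equation}\label{eq:phi}
t=\sigma''-\sigma',\qquad s=\sigma-\sigma'.
\end{equation}
\end{lemma}
\begin{proof}
Fix a tetrahedron of sign $\eps$, and write $x_k,y_k$ for the values on its face $k$. The equations defining $\F_\Lambda$ are
\begin{equation}\label{eq:local}
x_1=x_0+x_2,\qquad y_2=y_1+y_3,\qquad x_2-x_3=y_1-y_0.
\end{equation}
A potential gives
\[
\begin{array}{c|cccc}
k&0&1&2&3\\\hline
x_k&\phi_{23}-\phi_{13}&\phi_{23}-\phi_{03}&\phi_{13}-\phi_{03}&\phi_{12}-\phi_{02}\\
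y_k&\phi_{12}-\phi_{13}&\phi_{02}-\phi_{03}&\phi_{01}-\phi_{03}&\phi_{01}-\phi_{02}
\end{array}
\]
and these values satisfy \eqref{eq:local}. Conversely, let $(x,y)\in\F_\Lambda$ and normalize $\phi_{03}=0$. The entries $x_1,x_2,x_3,y_1,y_2$ of the table determine the other five values of $\phi$. The remaining three entries then hold by \eqref{eq:local}. The resulting potentials have equal differences on paired faces, so their coboundaries glue to an element of $Z_\Lambda$.

The table also gives
\[
\eps t=x_2-x_3=(\phi_{02}+\phi_{13})-(\phi_{03}+\phi_{12}),\qquad
x_0+y_3=(\phi_{01}+\phi_{23})-(\phi_{02}+\phi_{13}).
\]
By definition $s=x_0+y_3+t$ if $\eps=1$, and $s=x_0+y_3$ if $\eps=-1$. In both cases \eqref{eq:types} turns these formulas into \eqref{eq:phi}.
\end{proof}

From now on we identify $\F_\Lambda$ with $Z_\Lambda$.

\begin{lemma}\label{lem:inj}
For every $\Lambda$, the map $\Phi$ is injective on $\F_\Lambda$.
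\end{lemma}
\begin{proof}
Suppose $\Phi(\omega)=0$, so that $\sigma=\sigma'=\sigma''$ in every tetrahedron. If $\{j,k,l,m\}=\{0,1,2,3\}$, we may then define
\[
h_{jk}=\phi_{jl}-\phi_{kl}=\phi_{jm}-\phi_{km}.
\]
This number can be read in either face containing the edge $jk$, and it is preserved by face pairings. Hence it depends only on the directed edge of the triangulation. Computing in the face $jkl$ gives $h_{jk}+h_{kl}+h_{lj}=0$. So $h$ is a $1$-cocycle on the one-vertex complex $X=M/\partial M$. This complex has no nonzero $1$-coboundaries, and
\[
H^1(X;\Lambda)\cong H^1(M,\partial M;\Lambda)\cong H_2(M;\Lambda)=0.
\]
Thus $h=0$. Every potential is therefore constant, and $\omega=0$.
\end{proof}

\section{The edge and longitude rows}\label{sec:rows}
\begin{proposition}\label{prop:rows}
There is a basis $\omega_1,\dots,\omega_N$ of an index-two subgroup of $\F_\Z$ such that $\Phi(\omega_j)$ is the $j$th row of $(B\mid A)$.
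\end{proposition}
\begin{proof}
Let $1_e$ be the indicator function of a long edge $e$. The potential of $\delta1_e$ is $1$ on the edges identified with $e$ and $0$ on the others. Hence $(\sigma,\sigma',\sigma'')=(g_i,g'_i,g''_i)$ in tetrahedron $i$, and by \eqref{eq:phi}, $\Phi(\delta1_e)$ is the row of $e$. The $N-1$ chosen edges give cocycles $\omega_1,\dots,\omega_{N-1}$ that form a basis of the image of $\delta$ in \eqref{eq:seq}. It remains to obtain the longitude row from a cocycle whose class is twice a generator of $H^1(M;\Z)$.

Let $\theta$ be the $1$-cocycle on $\partial M$ that counts, with sign, the crossings of a directed short edge from the right of $\lambda$ to its left. In each cusp triangle, $\theta$ is the coboundary of the function
\begin{equation}\label{eq:corner}
\text{corner}\longmapsto\text{signed number of arcs of $\lambda$ cutting off that corner},
\end{equation}
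as one sees for one arc at a time. The class of $\theta$ is $0$ on $\lambda$ and $\pm1$ on a meridian, so it is the restriction of a generator of $H^1(M;\Z)$. Represent this generator by a cocycle $\Theta$. After adding a coboundary, we may assume that $\Theta$ equals $\theta$ on $\partial M$.

We now symmetrize $\Theta$ along the long edges. For a vertex $p$, let $p^*$ be the other end of its long edge, and let $\eta(p)$ be the value of $\Theta$ on that edge directed from $p$ to $p^*$. Put
\[
\omega_N=2\Theta+\delta\eta.
\]
In tetrahedron $i$ write $\Theta=\delta\psi$. Then $\eta(p)=\psi(p^*)-\psi(p)$, so $\omega_N$ is the coboundary of $p\mapsto\psi(p)+\psi(p^*)$. This function is constant on long edges. Hence $\omega_N\in Z_\Z$, and its class is $2[\Theta]$.

For $\omega_N$, the number $\sigma$ is the sum of $\psi$ over the four ends of the two edges of type $z$. These ends are the corners of type $z$ in the four cusp triangles. The same holds for $\sigma'$ and $\sigma''$. On each cusp triangle, $\psi$ differs from \eqref{eq:corner} by a constant. Therefore $(\sigma,\sigma',\sigma'')$ differs from the longitude triple $(g_i,g_i',g_i'')$ by a multiple of $(1,1,1)$. By \eqref{eq:phi}, $\Phi(\omega_N)$ is the longitude row. Adding edge rows to that row adds coboundaries to $\omega_N$, which does not change its class.
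\end{proof}

\section{The pairing and rational duality}\label{sec:rational}
\begin{lemma}\label{lem:pair}
If $Cx=Dv$ and $\Ct y=Dt$ over $\Q$, then $v\T\Rt y=t\T Rx$.
\end{lemma}
\begin{proof}
In tetrahedron $i$ we have $x_1=x_0+x_2$, $x_3=x_2-\eps_iv_i$, $y_2=y_1+y_3$ and $y_0=y_1-\eps_it_i$. Substitution gives
\[
\eps_i(x_0y_0-x_1y_1+x_2y_2-x_3y_3)=v_iy_3-t_ix_0.
\]
Sum over $i$. On the left, the two terms belonging to each face cancel by \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathcal L=\Phi(\F_\Q)$. By Proposition~\ref{prop:rows} and Lemma~\ref{lem:inj}, the rows of $(B\mid A)$ form a basis of $\mathcal L$. In particular $\dim\mathcal L=N$.

\emph{The relation.} The two blocks of $K_F$ say that $v\in W$ exactly when $v\perp R\ker C$ and $Dv\in\im C$. For such $v$, the vector $x_v=(E_2)_r(E_1D)_rv$ satisfies $Cx_v=Dv$ and $Rx_v=H_Fv$.

Let $(t,s)=\Phi(x,y)$. Applying Lemma~\ref{lem:pair} to $y$ and an element of $\ker C$ gives $t\perp R\ker C$. Since $Dt=Cx$, it follows that $t\in W$. Now let $v\in W$. Then $v\T Rx=v\T H_Ft$, because $x-x_t\in\ker C$. Also $v\T\Rt y=t\T H_Fv$, by Lemma~\ref{lem:pair} applied to $x_v$ and $y$. Hence
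\begin{equation}\label{eq:form}
v\T s=v\T G_Ft\qquad(v\in W).
\end{equation}
So $\mathcal L$ lies in the right side of \eqref{eq:relation}. That space has dimension $\dim W+\dim W^\perp=N$, so it equals $\mathcal L$.

As $G_F$ is symmetric, \eqref{eq:form} gives $t\T s'=(t')\T s$ for all $(t,s),(t',s')\in\mathcal L$. Letting $(t',s')$ run through the rows of $(B\mid A)$ yields $At=Bs$. Thus $\mathcal L\subseteq\ker(A\mid-B)$, and both spaces have dimension $N$. This proves \eqref{eq:relation} and shows that $\Phi$ is an isomorphism onto this kernel.

\emph{The nullity.} Projecting $\mathcal L$ to the coordinate $t$ shows that $\row B=W$. So the map $(x,y)\mapsto t$ takes the $N$-dimensional space $\F_\Q$ onto $W$. Its kernel is $\ker C\oplus\ker\Ct$. With $\bar n=\nullity\Ct$, we obtain
\[
n+\bar n=N-\dim W=\nullity B=\rank K_F\le2n,
\]
since $K_F$ has $2n$ rows. Hence $\bar n\le n$. The same inequality for the reversed order is $n\le\bar n$. Therefore $\bar n=n$ and $\nullity B=\rank K_F=2n$.

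\emph{The matrix identities.} If $n=0$, then $B$ is invertible, $W^\perp=0$ and $H_F=RC^{-1}D$. Each row $(t,s)$ of $(B\mid A)$ satisfies $s=G_Ft$, so $A=BG_F$. This is (2). In general, $\row B_0=W$ and
\[
\row K_{NZ}=\{s:(0,s)\in\mathcal L\}=W^\perp=\row K_F.
\]
Both $K_{NZ}$ and $K_F$ have $2n$ rows, so they are row equivalent. By \eqref{eq:relation}, the $N$ rows of $(B_0\mid B_0G_F)$ and $(0\mid K_{NZ})$ together span $\mathcal L=\row(B\mid A)$. This completes (3).
\end{proof}

\section{Reversal and the face cokernel}\label{sec:reversal}
Direct each long edge from its lower to its higher vertex. Colour its initial point white and its terminal point black. In a face with corners $a<b<c$, the short edge at $a$ has two white ends, the one at $c$ has two black ends, and the one at $b$ has one end of each colour.

In each tetrahedron, the cusp triangle at vertex $0$ is white and the one at vertex $3$ is black. In the other two, draw the normal arc that separates the colours. The arc at vertex $1$ cuts off the edge $01$ and joins faces $2$ and $3$. The arc at vertex $2$ cuts off the edge $23$ and joins faces $0$ and $1$. These arcs close up to form the \emph{$Z$-curves}, which cut $\partial M$ into a white surface $S_-$ and a black surface $S_+$. The surface $S_-$ deformation retracts onto the subcomplex $Y\subset\partial M$ of cells whose vertices are all white. Reversing the order exchanges $S_-$ and $S_+$.

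\begin{proof}[Proof of Theorem~\ref{thm:coker}]
The kernel of $C$ on $\Lambda^{2N}$ is the group of pairs $(x,0)\in\F_\Lambda$. By Lemma~\ref{lem:cocycle}, these are the cocycles that vanish on $L\cup Y$. This complex contains all vertices. It deformation retracts onto $Y$, since each long edge has exactly one white end. Therefore
\[
\Hom(\coker C\T,\Lambda)\cong H^1(M,L\cup Y;\Lambda)\cong H^1(M,S_-;\Lambda)\cong\Hom(H_1(M,S_-),\Lambda).
\]
A finitely generated abelian group is determined by its numbers of homomorphisms to the groups $\Z/m$. A square matrix and its transpose have isomorphic cokernels. Hence $\coker C\cong H_1(M,S_-)$, and by reversal $\coker\Ct\cong H_1(M,S_+)$.

These two groups have the same rank, since $\bar n=n$. Poincar\'e--Lefschetz duality \cite[Theorem~3.43]{Hatcher} gives $H_1(M,S_+)\cong H^2(M,S_-)$. By universal coefficients, the torsion of the latter group is that of $H_1(M,S_-)$. So the two groups are isomorphic.

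Suppose that $S_-$ has $c$ components and that the image of $H_1(S_-)$ in $H_1(M)=\Z$ is $d\Z$, with $d\ge0$. The sequence of the pair gives
\[
\coker C\cong H_1(M,S_-)\cong\Z^{c-1}\oplus\Z/d\Z,
\]
so the torsion is cyclic. If $C$ is invertible, then $c=1$ and $d=|\det C|$. The complex $Y$ has $N$ vertices, $2N$ edges and $N$ triangles, so $\chi(S_-)=0$. As $S_-$ is connected and orientable with nonempty boundary, it is an annulus. Its core $\gamma$ represents $\pm d$ in $H_1(M)$, which means that $|\gamma\cdot\lambda|=d$.
\end{proof}

\section{Integral duality and determinants}\label{sec:integral}
\begin{proof}[Proof of Theorem~\ref{thm:integral}]
An integral point of $\ker(A\mid-B)$ equals $\Phi(x,y)$ for some $(x,y)\in\F_\Q$. The reduction of $(x,y)$ modulo $\Z$ is an element of $\F_{\Q/\Z}$ killed by $\Phi$. It is zero by Lemma~\ref{lem:inj}, so $x$ and $y$ are integral. Thus $\Phi\colon\F_\Z\to\ker_\Z(A\mid-B)$ is an isomorphism. Restricting it to $t=0$ gives the decomposition of $\ker_\Z B$.

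Consider the two maps on $\Z^N$ defined by
\[
\alpha(t)=([Dt],[Dt])\in\coker C\oplus\coker\Ct,\qquad\beta(t)=[At]\in\coker B.
\]
They have the same kernel, namely the set of first coordinates of $\Phi(\F_\Z)=\ker_\Z(A\mid-B)$. To obtain the exact sequence, it suffices to show that $\alpha$ is onto and that $\coker\beta\cong\Z/2$.

The cokernel of $\alpha$ is that of the map
\[
\Z^{5N}\to\Z^{4N},\qquad(x,y,t)\mapsto(Cx-Dt,\ \Ct y-Dt).
\]
Modulo a prime $p$, the kernel of this map is $\F_{\Z/p}$, which has dimension $N$ by \eqref{eq:seq}. So the map is onto modulo every prime, and hence onto.

By Proposition~\ref{prop:rows}, the rows of $(B\mid A)$ are a basis of an index-two subgroup of $\ker_\Z(A\mid-B)$. This kernel is a direct summand of $\Z^{2N}$. The Smith factors of $(B\mid A)$ are therefore $1,\dots,1,2$, and $\coker\beta=\coker(B\mid A)\cong\Z/2$.

Theorem~\ref{thm:coker} shows that $C$ and $\Ct$ have the same Smith normal form. If $n=0$, the orders of the groups in the exact sequence give $|\det B|=2|\det C|^2$. If $n>0$, both sides vanish by Theorem~\ref{thm:main}(1).
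\end{proof}

\section{Strict angles}\label{sec:angles}
Wong's definition asks for a strict angle structure, the two row equivalences of Theorem~\ref{thm:main}(3), and $\nullity B=2n<N$. So it remains only to show that $B\ne0$. The argument is that of \cite[Lemma~8.1]{K}, with its last case replaced by a parity remark.

\begin{proof}[Proof of Corollary~\ref{cor:famed}]
Strict angles force every edge to have degree at least three. Suppose that $B=0$. Then $N=2n$ is even. The $N$ edge rows sum to zero, so the omitted one also has zero $B$-part. Hence in every tetrahedron $e_{02}+e_{13}=e_{03}+e_{12}$ in the cellular chain group $C_1(X;\Q)$, where $X=M/\partial M$. Equivalently, its faces satisfy $\partial f_0=\partial f_1$ and $\partial f_2=\partial f_3$. Thus $\partial f$ is constant along each $Z$-curve. The chains $\partial f$ span $C_1(X;\Q)$, because $X$ has one vertex and $H_1(X;\Q)=0$. So there are at least $N$ such curves, with $2N$ arcs in total.

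A $Z$-curve whose arcs all lie at vertex $1$, or all at vertex $2$, circles one end of an edge and so has at least three arcs. Any other $Z$-curve has at least two. Consequently every $Z$-curve has exactly two arcs, one of each kind. The two faces that it crosses then have the same edge $ab$ and the same edge $bc$. Their boundaries agree, so they also have the same edge $ac$.

Applied to the faces $f_0,f_1$ and $f_2,f_3$, this gives $e_{02}=e_{12}=e_{13}=e_{03}$ in every tetrahedron. So faces numbered $0$ or $1$ have $ab=ac$, and faces numbered $2$ or $3$ have $ac=bc$. Every face occurs in both ways, so its three edges coincide. By connectedness the triangulation has only one edge. Then $N=1$, contradicting that $N$ is even.
\end{proof}

\section{Scope and remaining questions}
The affine coordinates and analytic corollaries of \cite{K} are applications of Theorem~\ref{thm:main} and Corollary~\ref{cor:famed}, and we have not repeated them. We have not reproduced the embedded complex of \cite[Section~12]{K}, whose role is played here by the pair $(M,S_-)$. Our proof of reversal symmetry covers the manifolds above, while \cite[Theorem~10.1]{K} treats arbitrary ordered oriented face pairings.

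For geometric triangulations of knot exteriors with $C$ invertible, it is conjectured in \cite{BGW} that $|\det C|=1$. By Theorem~\ref{thm:coker}, this says that the slope of the $Z$-curves has intersection number $\pm1$ with the preferred longitude. We do not prove that assertion.

\appendix
\section{Verification status}
This note was written by an AI system. Example~\ref{ex:eight} was worked out directly, without software. The proofs have not been refereed or formally verified.

\end{document}
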